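\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin={2.25cm,2.25cm},vmargin={2.25cm,2.25cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\VCH}{\V\text{-}\mathsf{CatCH}_{\mathsf{sep}}}
\newcommand{\VCHop}{\V\text{-}\mathsf{CatCH}_{\mathsf{sep}}^{\op}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}

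\title[When the dual of enriched compact Hausdorff spaces is a variety]{The quantales for which the dual of separated enriched compact Hausdorff spaces is a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbadini and Hofmann showed that separated metric compact Hausdorff spaces are dual to a variety of infinitary algebras. We let the distances lie in an arbitrary unital quantale $\V$ and determine exactly when this conclusion holds: $\V^{\op}$ must be a continuous lattice, the multiplication must be jointly Lawson continuous, and every von Neumann regular element other than the bottom must lie above the unit. We also determine when the dual is a quasivariety, and we find the optimal bound on the arities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Several categories of compact spaces become algebraic when their arrows are reversed. For compact Hausdorff spaces this goes back to Duskin \cite{Dus69}. The dual of Nachbin's compact ordered spaces was shown to be a quasivariety in \cite{HNN18} and a variety in \cite{Abb19,AR20}. Abbadini and Hofmann then treated separated metric compact Hausdorff spaces: the dual category is Barr-exact \cite{AH25} and, in fact, a variety with operations of countable arity \cite{AH26}.

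Orders and metrics are categories enriched in the quantales $\{0,1\}$ and $([0,\infty],\geq,+)$ \cite{Law73}. The last two results therefore concern two instances of the category $\VCH$ of separated $\V$-categorical compact Hausdorff spaces \cite{Tho09,HR18}. Other choices of the quantale $\V$ give ultrametric spaces, probabilistic metric spaces, or spaces whose distances are formal languages. Hofmann and Nora \cite{HN23} studied algebraic properties of the dual of the subcategory of enriched Priestley spaces. To our knowledge, however, it was not known for which $\V$ the dual of $\VCH$ is a variety.

In this paper we answer this question for all quantales, without assuming commutativity, integrality or distributivity. Write $k$ for the unit of $\V$. Our main result (Theorem~\ref{t:main}) is that \emph{$\VCHop$ is monadic over $\Set$ if and only if}
\begin{enumerate}
\item[(C)] \emph{$\V^{\op}$ is a continuous lattice, and the multiplication is jointly continuous for its Lawson topology; and}
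\item[(R)] \emph{for all $u,v\in\V$, if $u=uvu\neq\bot$, then $k\leq u$.}
\end{enumerate}
When $k$ is the top element, (R) says that $\bot$ and $k$ are the only idempotents. We also characterise the quantales for which the dual is a quasivariety (Theorem~\ref{t:quasi}), and we show that the least bound on the arities of the variety is the weight of $\V$, or $\aleph_0$ if $\V$ is finite (Theorem~\ref{t:rank}). For example, probabilistic metric compact Hausdorff spaces over a continuous t-norm are dual to a variety exactly when the t-norm is Archimedean. In the ultrametric case the dual is a quasivariety but not a variety.

The main tool is a family of injective objects. In \cite{AH26} these are the intervals $[0,n]$, and their injectivity comes from an extension theorem of Matou\v{s}kov\'a \cite{Mat00}. We use instead compact lattices of real functions on $\V$, and deduce their injectivity from Nachbin's extension theorem applied to a preorder on $X\times\V$. For metrics this recovers the intervals $[0,n]$, with a different proof. Our treatment of exactness follows the plan of \cite{AR20,AH25}, with a pigeonhole argument that works for every quantale satisfying (C) and (R). For the converse, we recover the topology of $\V$ from its action on an injective object. As in \cite{AH26}, the method is categorical and does not produce a finite list of axioms.

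The same tools show that, for every continuous t-norm, all separated $[0,1]$-categorical compact Hausdorff spaces are Priestley in the enriched sense. This answers the question before \cite[Def.~9.3]{HN18}, which was settled for the product t-norm in \cite[Rem.~3.7]{AH26}.

\section{Preliminaries}

Throughout, $\V$ is a \emph{quantale}: a complete lattice with an associative multiplication $(u,v)\mapsto uv$ that preserves arbitrary joins in each variable and has a unit $k\neq\bot$. It is \emph{integral} if $k=\top$. We write $u\backslash w$ for the largest $v$ with $uv\leq w$. For a family $(u_i)_{i\in S}$ in $\V$ and an ultrafilter $\fs$ on $S$, we put $\limsup_{\fs}u_i=\bigwedge_{A\in\fs}\bigvee_{i\in A}u_i$.

\begin{definition}[Separated $\V$-category, $\V$-functor]
A \emph{$\V$-category} is a set $X$ with a map $a\colon X\times X\to\V$ such that
\[
k\leq a(x,x)\qquad\text{and}\qquad a(x,y)a(y,z)\leq a(x,z)
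\]
for all $x,y,z\in X$. We use the letter $a$ for the structure of every $\V$-category. We write $x\leq y$ for $k\leq a(x,y)$, and call $X$ \emph{separated} if this preorder is antisymmetric. A \emph{$\V$-functor} is a map $f$ with $a(x,y)\leq a(fx,fy)$ for all $x,y$.
\end{definition}

\begin{definition}[cf.\ \cite{Tho09,HR18}]
A map $\varphi$ from a topological space to $\V$ is \emph{upper semicontinuous} (usc) if
\[
\varphi(t)=\bigwedge\Bigl\{\bigvee\varphi[U]\Bigm| U\text{ an open neighbourhood of }t\Bigr\}
\]
for every point $t$. A \emph{$\V$-categorical compact Hausdorff space} is a compact Hausdorff space $X$ with a usc $\V$-category structure $a\colon X\times X\to\V$. The separated ones and the continuous $\V$-functors form the category $\VCH$; we refer to them simply as \emph{objects} and \emph{morphisms}.
\end{definition}

Constant maps are usc, and so is the map equal to $\top$ on a closed set and to $\bot$ elsewhere. Usc maps are stable under pointwise meets and under precomposition with continuous maps. If $\varphi$ is usc, then each set $\{t\mid v\leq\varphi(t)\}$ is closed, and $\limsup_{\fs}\varphi(t_i)\leq\varphi(t)$ whenever $t_i\to t$ along $\fs$. In particular, the order of an object is closed.

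\begin{remark}
In \cite{HR18,HN23} the lattice $\V$ is completely distributive, and compatibility means that the sets $\{(x,y)\mid v\leq a(x,y)\}$ are closed. For such $\V$ this agrees with our definition. Indeed, let all sets $\{t\mid v\leq\varphi(t)\}$ be closed and let $w\nleq\varphi(t)$. Choose $v$ totally below $w$ with $v\nleq\varphi(t)$. Then $U=\{t'\mid v\nleq\varphi(t')\}$ is an open neighbourhood of $t$ with $w\nleq\bigvee\varphi[U]$. In particular, $\V=([0,\infty],\geq,+)$ gives the category of \cite{AH25,AH26}.
\end{remark}

The category $\VCH$ is complete: limits are formed in the category $\CH$ of compact Hausdorff spaces and carry the meet of the structures pulled back along the projections. The one-point object with structure $k$ represents the underlying set, so monomorphisms are injective and $\VCH$ is well-powered. An \emph{embedding} is a morphism $f$ with $a(fx,fy)=a(x,y)$ for all $x,y$. Up to isomorphism, embeddings are the inclusions of closed subspaces. Every regular monomorphism is an embedding.

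By a \emph{variety} we mean a category monadic over $\Set$. By a \emph{quasivariety} we mean a cocomplete category with a regular projective regular generator (see \cite[Thm.~3.6]{Ada04} for this description). We will use the following three known results.

\begin{theorem}[{\cite[Thm.~4.4.5]{Bor94}}]\label{t:borceux}
The varieties are exactly the complete, cocomplete, Barr-exact categories that have a regular projective regular generator $P$. For any such $P$, the functor $\hom(P,-)$ is monadic.
\end{theorem}

\begin{theorem}[{\cite[Ch.~I]{Nac65}}]\label{t:nachbin}
Let $T$ be a compact Hausdorff space with a closed preorder. Every continuous monotone map from a closed subset of $T$ to $[0,1]$ extends to a continuous monotone map $T\to[0,1]$.
\end{theorem}

Say that $v$ is \emph{way above} $u$ if every codirected $D\subseteq\V$ with $\bigwedge D\leq u$ contains an element below $v$. The lattice $\V^{\op}$ is \emph{continuous} if each $u$ is the meet of the elements way above it. In that case we give $\V$ the Lawson topology of $\V^{\op}$. Joins and meets always refer to the order of $\V$.

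\begin{theorem}[{\cite[Chs.~III and IV]{GHK03}}]\label{t:lawson}
Let $\V^{\op}$ be continuous. Then $\V$ is compact Hausdorff, every ultrafilter converges to its $\limsup$, and every decreasing net converges to its meet. The set $\Lambda$ of all maps $\lambda\colon\V\to[0,1]$ that preserve arbitrary joins and codirected meets consists of continuous maps and separates points.
\end{theorem}

If $\Lambda_0\subseteq\Lambda$ separates points and $u\nleq v$, then $\lambda(u)>\lambda(v)$ for some $\lambda\in\Lambda_0$: separate $u\vee v$ from $v$.

Besides the conditions (C) and (R) of the introduction, we need a third one:
\begin{enumerate}
\item[(E)] \emph{for every finite separated $\V$-category $X$ and every $x\in X$, we have $k\nleq\bigvee_{z\neq x}a(x,z)a(z,x)$.}
\end{enumerate}
It says that all subsets of such an $X$ are closed for the closure operator of Hofmann and Tholen \cite{HT10}.

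\begin{lemma}\label{l:usc}
Assume \textup{(C)}, and let $S,T$ be compact Hausdorff spaces.
\begin{enumerate}
\item For decreasing nets $(u_i)$ and $(v_i)$ in $\V$, we have $\bigwedge_i u_iv_i=(\bigwedge_i u_i)(\bigwedge_i v_i)$.
\item A map $\varphi\colon S\to\V$ is usc if and only if $\lambda\varphi$ is usc for all $\lambda\in\Lambda$. In particular, continuous maps are usc.
\item The pointwise product of two usc maps $S\to\V$ is usc.
\item If $\varphi\colon S\to\V$ is usc and $\pi\colon S\to T$ is continuous, then $t\mapsto\bigvee_{\pi(s)=t}\varphi(s)$ is usc.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the decreasing net $(u_iv_i)$ converges to both sides. Item (2) follows from $\lambda(\bigwedge_U\bigvee\varphi[U])=\inf_U\sup\lambda\varphi[U]$. Item (3) follows from (1) and $\bigvee(\varphi\psi)[U]\leq(\bigvee\varphi[U])(\bigvee\psi[U])$. For (4), let $\psi$ be the map in question and let $r>0$. Since $\lambda\varphi$ attains its supremum on each nonempty fibre, $\{\lambda\psi\geq r\}=\pi[\{\lambda\varphi\geq r\}]$, and this set is closed.
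\end{proof}

For $b,c\colon X\times X\to\V$ we write $(b\circ c)(x,y)=\bigvee_{z}b(x,z)c(z,y)$. Under (C), if $X$ is compact Hausdorff and $b,c$ are usc, then so is $b\circ c$.

\section{Algebraicity of \texorpdfstring{$\VCHop$}{V-CatCH-sep (opposite)}}\label{s:suff}

\emph{In this section we assume \textup{(C)}.} We first construct enough injective objects.

Let $C(\V)$ be the set of continuous maps $\V\to[0,1]$, with the pointwise order and the uniform metric. For $F\colon\V\to[0,1]$ and $u\in\V$, define $(F\cdot u)(m)=F(um)$. Then $F\cdot k=F$ and $(F\cdot u)\cdot v=F\cdot(uv)$. We write $t^+=\max\{t,0\}$.

\begin{definition}
For $\lambda\in\Lambda$, let $I_\lambda$ be the set of pointwise suprema of families of maps of the form $(\lambda\cdot s-c)^+$, with $s\in\V$ and $c\in[0,1]$. For $F,F'\in I_\lambda$, put
\[
a(F,F')=\bigvee\{u\in\V\mid F\cdot u\leq F'\}.
\]
\end{definition}

Every $F\in I_\lambda$ preserves joins. Hence
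\begin{equation}\label{e:action}
u\leq a(F,F')\iff F\cdot u\leq F'.
\end{equation}
Moreover, $I_\lambda$ is closed under the maps $F\mapsto F\cdot u$.

\begin{lemma}\label{l:I}
The set $I_\lambda$ is a compact subset of $C(\V)$, and with the structure $a$ it is an object of $\VCH$. For each $g\in C(\V)$ there is a largest $r(g)\in I_\lambda$ below $g$, and $r\colon C(\V)\to I_\lambda$ is continuous.
\end{lemma}

\begin{proof}
Every $F\in I_\lambda$ satisfies $|F(m)-F(n)|\leq\sup_s|\lambda(sm)-\lambda(sn)|$. By (C) and compactness of $\V$, the right-hand side tends to $0$ as $n\to m$. So $I_\lambda$ is equicontinuous.

For $g\in C(\V)$ and $c\in[0,1]$, we have $(\lambda\cdot s-c)^+\leq g$ if and only if $c\geq\|(\lambda\cdot s-g)^+\|$. Therefore
\[
r(g)=\sup_{s\in\V}\bigl(\lambda\cdot s-\|(\lambda\cdot s-g)^+\|\bigr)^+
\]
is the largest element of $I_\lambda$ below $g$. The formula gives $\|r(g)-r(g')\|\leq\|g-g'\|$. Thus $I_\lambda$, being the set of fixed points of $r$, is closed, and it is compact by the Arzel\`a--Ascoli theorem.

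By \eqref{e:action}, $I_\lambda$ is a $\V$-category whose order is the pointwise one, so it is separated. To see that $a$ is usc at $(F,F')$, let $w_\eps$ be the join of all $a(H,H')$ with $\|H-F\|<\eps$ and $\|H'-F'\|<\eps$. For such $H,H'$ we have $F\cdot a(H,H')\leq F'+2\eps$. Since $F$ preserves joins, $F\cdot w_\eps\leq F'+2\eps$. Hence $F\cdot\bigwedge_\eps w_\eps\leq F'$, that is, $\bigwedge_\eps w_\eps\leq a(F,F')$.
\end{proof}

The preorder in the next proof is a variant of the order on formal balls \cite{EH98}.

\begin{theorem}[An enriched Tietze extension theorem]\label{t:inj}
Let $A$ be a closed subspace of an object $X$, and let $\lambda\in\Lambda$. Every morphism $f\colon A\to I_\lambda$ extends to a morphism $X\to I_\lambda$.
\end{theorem}

\begin{proof}
On the compact Hausdorff space $X\times\V$, put
\[
(x,n)\preceq(y,m)\iff n\leq a(x,y)m.
\]
This is a preorder. It is closed, since it is defined by the inequalities $\mu(n)\leq\mu(a(x,y)m)$ with $\mu\in\Lambda$, whose left-hand sides are continuous and whose right-hand sides are usc.

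The map $(x,m)\mapsto f(x)(m)$ is continuous on $A\times\V$. It is monotone, because $n\leq a(x,y)m$ gives $f(x)(n)\leq f(x)(a(x,y)m)\leq f(y)(m)$ by \eqref{e:action}. By Theorem~\ref{t:nachbin}, it has a continuous monotone extension $g\colon X\times\V\to[0,1]$. Write $g_x=g(x,-)$. The map $x\mapsto g_x$ is continuous from $X$ to $C(\V)$, so $\tilde f(x)=r(g_x)$ defines a continuous extension $\tilde f\colon X\to I_\lambda$ of $f$.

Let $x,y\in X$ and $u=a(x,y)$. Since $(x,um)\preceq(y,m)$ for all $m$, we have
\[
\tilde f(x)\cdot u\leq g_x\cdot u\leq g_y.
\]
As $\tilde f(x)\cdot u$ belongs to $I_\lambda$, it lies below $r(g_y)=\tilde f(y)$. So $\tilde f$ is a $\V$-functor.
\end{proof}

From now on, $\Lambda_0$ is any point-separating subset of $\Lambda$, and
\[
G=\prod_{\lambda\in\Lambda_0}I_\lambda.
\]

\begin{corollary}\label{c:cogen}
The object $G$ is injective with respect to embeddings, and the canonical morphism $X\to G^{\hom(X,G)}$ is an embedding for every object $X$. The category $\VCH$ is cocomplete, and its embeddings are stable under pushouts.
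\end{corollary}

\begin{proof}
Injectivity passes to products. Let $x,y\in X$. For each $\lambda\in\Lambda_0$, the map $z\mapsto\lambda\cdot a(x,z)$ is a morphism $\{x,y\}\to I_\lambda$, by \eqref{e:action}. Extending these maps, we obtain a morphism $f\colon X\to G$. For $u=a(fx,fy)$ we have $\lambda\cdot(a(x,x)u)\leq\lambda\cdot a(x,y)$. Evaluating at $k$ gives $\lambda(u)\leq\lambda(a(x,y))$ for all $\lambda\in\Lambda_0$, so $u\leq a(x,y)$. Hence the canonical morphism is an embedding.

A complete well-powered category with a cogenerator is cocomplete, by the special adjoint functor theorem. Finally, let $j\colon B\to P$ be the pushout of an embedding $A\to X$ along $f\colon A\to B$. Choose an embedding $e$ of $B$ into a power of $G$. Since $ef$ extends to $X$, the embedding $e$ factors through $j$. So $j$ is an embedding.
\end{proof}

\begin{example}
Let $\V=([0,\infty],\geq,+)$ and $\lambda_n(u)=(1-u/n)^+$ for $n\geq1$. Then $s\mapsto\lambda_n\cdot s$ identifies $[0,n]$, with distance $(t-s)^+$ from $s$ to $t$, with $I_{\lambda_n}$. For $\Lambda_0=\{\lambda_n\mid n\geq1\}$, the object $G$ is the cogenerator of \cite{AH26}.
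\end{example}

Next we show that, under (E), all embeddings are regular monomorphisms.

\begin{lemma}\label{l:ladder}
Let $X$ be an object and let $b\colon X\times X\to\V$ be usc, with $b\leq a$, $a\circ b\leq b$ and $b\circ a\leq b$. Put $b_0=a$, $b_1=b$ and $b_2=b\circ b$. There are an object $Z$ and morphisms $f_0,f_1,f_2\colon X\to Z$ with $a(f_ix,f_jy)=b_{|i-j|}(x,y)$ for all $i,j,x,y$.
\end{lemma}

\begin{proof}
Let $b_n$ be the $n$-fold composite of $b$. The sequence $(b_n)_{n\geq0}$ decreases and $b_m\circ b_n\leq b_{m+n}$. So the stated formula defines a usc $\V$-category structure on $X\times\{0,1,2\}$. Identify $p$ and $q$ whenever $p\leq q\leq p$. This equivalence relation is closed, so the quotient $Z$ is compact Hausdorff. The structure descends to a separated one on $Z$, which is usc by Lemma~\ref{l:usc}(4).
\end{proof}

\begin{lemma}\label{l:ideals}
Assume \textup{(E)}. Let $e\geq k$ be idempotent, and let $c_1,\dots,c_n\leq e$ satisfy $ec_i=c_i=c_ie$. If $k\leq c_1\vee\dots\vee c_n$, then $k\leq c_i$ for some $i$.
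\end{lemma}

\begin{proof}
Suppose not, and put $c_0=e$. On $\{0,\dots,n\}$, define $a(i,i)=e$, and $a(i,j)=c_ic_j$ for $i\neq j$. This is a $\V$-category, and it is separated because $c_ic_j\leq c_i\wedge c_j$. A product of $n+1$ factors taken from $c_1,\dots,c_n$ repeats some $c_i$, so it lies below $c_i^2$. Therefore
\[
k\leq(c_1\vee\dots\vee c_n)^{n+1}\leq\bigvee_{i=1}^n c_i^2=\bigvee_{i=1}^n a(0,i)a(i,0),
\]
contrary to (E).
\end{proof}

\begin{proposition}\label{p:regmono}
Assume \textup{(E)}. Then every embedding is a regular monomorphism. Consequently, $G$ is a regular injective regular cogenerator and $\VCHop$ is a regular category.
\end{proposition}

\begin{proof}
Let $A\subseteq X$ be closed. The map $b(x,y)=\bigvee_{z\in A}a(x,z)a(z,y)$ is usc by Lemma~\ref{l:usc}, and it satisfies the hypotheses of Lemma~\ref{l:ladder}. The equaliser of the resulting $f_0,f_1$ is $\{x\mid k\leq b(x,x)\}$, which contains $A$.

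Suppose that $k\leq b(x,x)$ for some $x\notin A$. Consider the usc map $\varphi(z)=a(x,z)a(z,x)$ on $A$. Condition (E) for $\{x,z\}$ gives $k\nleq\varphi(z)$, so each $z\in A$ has an open neighbourhood $U$ in $A$ with $k\nleq\bigvee\varphi[U]$. Finitely many of these, $U_1,\dots,U_n$, cover $A$. Then $e=a(x,x)$ and $c_i=\bigvee\varphi[U_i]$ contradict Lemma~\ref{l:ideals}. Hence the equaliser is $A$. The remaining claims follow from Corollary~\ref{c:cogen}.
\end{proof}

Exactness rests on the following property of idempotent relations. Its analogues for orders and metrics underlie \cite{AR20,AH25}.

\begin{lemma}\label{l:idem}
Assume \textup{(R)}. Let $X$ be compact Hausdorff and let $b\colon X\times X\to\V$ be usc with $b\circ b=b$. Put $A=\{z\mid k\leq b(z,z)\}$. Then, for all $x,y\in X$,
\[
b(x,y)=\bigvee_{z\in A}b(x,z)b(z,y).
\]
\end{lemma}

\begin{proof}
The inequality $\geq$ is clear. If $\leq$ fails, there are $\lambda\in\Lambda$ and $t>0$ such that $\lambda(b(x,y))>t$ and the closed set
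\[
K=\{z\in X\mid\lambda(b(x,z)b(z,y))\geq t\}
\]
is disjoint from $A$.

Let $z\in K$ and $c=b(z,z)$. Since $c^2\leq c$, the powers of $c$ decrease, and their meet $e$ is idempotent by Lemma~\ref{l:usc}(1). We have $k\nleq e$ because $z\notin A$. So $e=\bot$ by (R), and $\lambda(\top c^n\top)<t$ for some $n\geq1$. Now $c$ is the codirected meet of the elements $\bigvee b[U\times U]$, where $U$ ranges over the open neighbourhoods of $z$. By Lemma~\ref{l:usc}(1), one of these elements $w$ still satisfies $\lambda(\top w^n\top)<t$. By compactness, we obtain open sets $U_1,\dots,U_N$ covering $K$ and integers $n_j\geq1$ such that
\[
\lambda(\top w_j^{n_j}\top)<t,\qquad\text{where }w_j=\bigvee b[U_j\times U_j].
\]

Put $M=1+n_1+\dots+n_N$. Since $b$ is its own $(M+1)$-fold composite and $\lambda$ preserves joins, there are $y_1,\dots,y_M\in X$ such that
\[
p=b(x,y_1)b(y_1,y_2)\cdots b(y_M,y)
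\]
satisfies $\lambda(p)>t$. For each $i$ we have $p\leq b(x,y_i)b(y_i,y)$, so $y_i\in K$. Hence some $U_j$ contains $y_i$ for at least $n_j+1$ indices $i$. Contracting the product between consecutive such indices gives $p\leq\top w_j^{n_j}\top$, a contradiction.
\end{proof}

\begin{corollary}\label{c:RE}
Condition \textup{(R)} implies \textup{(E)}.
\end{corollary}

\begin{proof}
Let $X$ be a finite separated $\V$-category, let $x\in X$ and $B=X\setminus\{x\}$, and suppose that $s=\bigvee_{z\in B}a(x,z)a(z,x)$ lies above $k$. On $B$, define $b(z,z')=a(z,x)a(x,z')$. Since $k\leq s\leq a(x,x)$, we have
\[
(b\circ b)(z,z')=a(z,x)\,s\,a(x,z')=b(z,z').
\]
Also, $b$ is not constantly $\bot$, since $k\leq s^2=\bigvee_{z,z'\in B}a(x,z)b(z,z')a(z',x)$. By Lemma~\ref{l:idem}, there is $z\in B$ with $k\leq uv$, where $u=a(z,x)$ and $v=a(x,z)$. Then $u\leq uvu\leq u$ and $v\leq vuv\leq v$, and neither $u$ nor $v$ is $\bot$. By (R), both lie above $k$. So $z=x$, a contradiction.
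\end{proof}

An equivalence relation in $\VCHop$ is a jointly epic pair $j_0,j_1\colon X\to Y$ in $\VCH$ such that, for every object $Z$, the pairs $(hj_0,hj_1)$ with $h\colon Y\to Z$ form an equivalence relation $\sim$ on $\hom(X,Z)$. It is effective if $(j_0,j_1)$ is the cokernel pair of its equaliser.

\begin{theorem}\label{t:suff}
If \textup{(C)} and \textup{(R)} hold, then $\hom(-,G)\colon\VCHop\to\Set$ is monadic.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:borceux}, Corollaries~\ref{c:cogen} and~\ref{c:RE} and Proposition~\ref{p:regmono}, it remains to show that every equivalence relation $j_0,j_1\colon X\to Y$ is effective.

The closed subspace $j_0[X]\cup j_1[X]$ is an equaliser and the pair is jointly epic, so this subspace is $Y$. Thus $Y$ is a topological quotient of $X+X$. For $f_0,f_1\colon X\to Z$, separatedness of $Z$ now gives
\[
f_0\sim f_1\iff a(j_ix,j_ly)\leq a(f_ix,f_ly)\text{ for all }i,l\in\{0,1\}\text{ and }x,y\in X.
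\]
From $\mathrm{id}_X\sim\mathrm{id}_X$ we get $a(j_ix,j_ly)\leq a(x,y)$, with equality if $i=l$. From $j_1\sim j_0$ we get $a(j_0x,j_1y)=a(j_1x,j_0y)$; call this element $b(x,y)$. Then $b$ satisfies the hypotheses of Lemma~\ref{l:ladder}, and
\begin{equation}\label{e:sim}
f_0\sim f_1\iff b(x,y)\leq a(f_0x,f_1y)\wedge a(f_1x,f_0y)\text{ for all }x,y\in X.
\end{equation}
The morphisms given by Lemma~\ref{l:ladder} satisfy $f_0\sim f_1\sim f_2$. Hence $f_0\sim f_2$, which means $b\leq b\circ b$. Since $b\circ b\leq a\circ b\leq b$, we have $b\circ b=b$.

The equaliser of $j_0,j_1$ is $A=\{z\mid k\leq b(z,z)\}$. If two morphisms $f_0,f_1\colon X\to Z$ agree on $A$, then Lemma~\ref{l:idem} gives
\[
b(x,y)\leq\bigvee_{z\in A}a(x,z)a(z,y)\leq\bigvee_{z\in A}a(f_0x,f_0z)a(f_1z,f_1y)\leq a(f_0x,f_1y),
\]
and likewise with $f_0$ and $f_1$ exchanged. So $f_0\sim f_1$ by \eqref{e:sim}. Hence $(j_0,j_1)$ is the cokernel pair of $A\to X$.
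\end{proof}

\section{Necessity of the conditions}

In this section $\V$ is an arbitrary quantale. We say that $\VCH$ has \emph{enough regular injectives} if every object admits a regular monomorphism into a regular injective object. This holds if $\VCHop$ is a quasivariety. Since we do not yet know that embeddings are regular monomorphisms, we work with a special class of embeddings.

\begin{lemma}\label{l:layers}
Let $I$ be a regular injective object and let $P,T,Q$ be compact Hausdorff spaces. Let $\sigma\colon P\to I$ and $\rho\colon Q\to I$ be continuous, and let $\varphi\colon P\times T\to\V$ and $\psi\colon T\times Q\to\V$ be usc, with $\varphi(p,t)\psi(t,q)\leq a(\sigma p,\rho q)$ for all $p,t,q$. Call a continuous map $g$ from a closed subset $T_0\subseteq T$ to $I$ \emph{admissible} if
\[
\varphi(p,t)\leq a(\sigma p,gt)\quad\text{and}\quad\psi(t,q)\leq a(gt,\rho q)\qquad(p\in P,\ t\in T_0,\ q\in Q).
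\]
Then every admissible map extends to an admissible map on $T$.
\end{lemma}

\begin{proof}
Make $X=P+T+Q$ an object by giving it the structure $k$ on the diagonal, $\varphi$ on $P\times T$, $\psi$ on $T\times Q$, $a(\sigma-,\rho-)$ on $P\times Q$, and $\bot$ elsewhere. Put $A=P+T_0+Q$. An admissible $g\colon T_0\to I$ defines, together with $\sigma$ and $\rho$, a morphism $A\to I$. So it suffices to show that $A\to X$ is a regular monomorphism.

Glue two copies of $X$ along $A$ to get a compact Hausdorff space $Y$, and let $\pi\colon Y\to X$ be the folding map. Put $a(y,y')=a(\pi y,\pi y')$ if $y$ and $y'$ lie in a common copy, and $a(y,y')=\bot$ otherwise. This map is usc, as a meet of two usc maps. It is a $\V$-category structure because $a(x,z)a(z,x')=\bot$ whenever $z\in A$ and $x,x'\in X\setminus A$, and it is separated. The equaliser of the two inclusions $X\to Y$ is $A$.
\end{proof}

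The first step of the next proof adapts the known fact that injective enriched categories are cocomplete (see, e.g., \cite{Fuj20}).

\begin{proposition}\label{p:necC}
If $\VCH$ has enough regular injectives, then \textup{(C)} holds.
\end{proposition}

\begin{proof}
For a family $(u_i)_{i\in S}$ in $\V$, the map $\ft\mapsto\limsup_{\ft}u_i$ is usc on the space $\beta S$ of ultrafilters on $S$. Consider the object $\{*\}+\beta\V$ with structure $a(*,\ft)=\limsup_{\ft}u$, with $k$ on the diagonal and $\bot$ elsewhere. Embed it into a regular injective object $I$. This gives points $o\in I$ and $q_u\in I$ with $a(o,q_u)=u$ for all $u\in\V$.

\emph{Step 1: $\V$ acts on $I$.} Let $p\in I$ and $u\in\V$. The map $\psi(q)=u\backslash a(p,q)$ is usc on $I$, because $u\bigvee\psi[U]\leq\bigvee_{q\in U}a(p,q)$ for every $U\subseteq I$. Apply Lemma~\ref{l:layers} with $P=\{p\}$, $Q=I$, $T$ a point, $T_0=\varnothing$ and $\varphi=u$. We obtain a point $p\cdot u\in I$ with $u\leq a(p,p\cdot u)$ and $u\backslash a(p,q)\leq a(p\cdot u,q)$ for all $q$. Therefore
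\[
v\leq a(p\cdot u,q)\iff uv\leq a(p,q).
\]
In particular, $p\cdot u\leq q$ if and only if $u\leq a(p,q)$, and $(p\cdot u)\cdot v=p\cdot(uv)$. Put $\tau(u)=o\cdot u$. From $\tau(u)\leq q_u$ we get $a(o,\tau(u))=u$, so $\tau$ is injective.

\emph{Step 2: a lifting property.} Let $\fs$ be an ultrafilter on a set $S$, let $p_i\to p$ along $\fs$ in $I$, and let $u=\limsup_{\fs}u_i$. Suppose that $v\in\V$ and $y\in I$ satisfy $u\vee v\leq a(p,y)$. We claim that there are $y_i\in I$ with
\[
y_i\to y\text{ along }\fs,\qquad u_i\leq a(p_i,y_i),\qquad v\leq a(p,y_i).
\]
Take $T=\beta S$, $P=\beta S+\{*\}$ and $Q=\varnothing$. Let $\sigma$ extend $i\mapsto p_i$ continuously and send $*$ to $p$. Put $\varphi(\ft,\ft)=\limsup_{\ft}u_i$ and $\varphi(*,\ft)=v$, and let $\varphi$ be $\bot$ elsewhere. The map $\fs\mapsto y$ on $T_0=\{\fs\}$ is admissible. The values of an admissible extension at the principal ultrafilters are the required $y_i$.

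\emph{Step 3: the action is continuous.} Let $p_i\to p$ along $\fs$, let $u=\limsup_{\fs}u_i$, and let $q$ be the limit of $p_i\cdot u_i$ along $\fs$. Since $a$ is usc and $u_i\leq a(p_i,p_i\cdot u_i)$, we have $u\leq a(p,q)$, so $p\cdot u\leq q$. Step 2, with $y=p\cdot u$ and $v=\bot$, gives $y_i\to p\cdot u$ with $p_i\cdot u_i\leq y_i$. Since the order is closed, $q\leq p\cdot u$. Thus $p_i\cdot u_i\to p\cdot u$.

In particular, $\tau(u_i)\to\tau(\limsup_{\fs}u_i)$. So $\tau$ induces a compact Hausdorff topology on $\V$ in which every ultrafilter converges to its $\limsup$. For this topology the action $I\times\V\to I$ is continuous. Hence so is the multiplication, as $\tau(uv)=\tau(u)\cdot v$. Moreover, the identity map $u\mapsto a(o,\tau(u))$ of $\V$ is usc.

\emph{Step 4: $\V^{\op}$ is continuous.} Let $u\in\V$ and let $U$ be an open neighbourhood of $u$. We show that $\bigvee U$ is way above $u$. Let $D$ be codirected with $\bigwedge D\leq u$, and choose an ultrafilter $\fs$ on $D$ that contains all sets $\{d'\in D\mid d'\leq d\}$ with $d\in D$. Then $\limsup_{\fs}d=\bigwedge D$. Step 2, with $p_d=o$, $u_d=d$, $v=u$ and $y=\tau(u)$, gives $y_d\to\tau(u)$ with $d\vee u\leq a(o,y_d)$. Hence
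\[
u\leq\limsup\nolimits_{\fs}(d\vee u)\leq a(o,\tau(u))=u.
\]
So $d\vee u\to u$ along $\fs$. Thus $d\vee u\in U$ for some $d\in D$, and this $d$ lies below $\bigvee U$.

Since the identity is usc, $u$ is the meet of these elements $\bigvee U$. Therefore $\V^{\op}$ is continuous. By Theorem~\ref{t:lawson}, the topology of Step 3 has the same ultrafilter limits as the Lawson topology, so the two coincide.
\end{proof}

\begin{theorem}\label{t:quasi}
For every quantale $\V$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\VCHop$ is a quasivariety.
\item $\VCH$ has enough regular injectives.
\item $\V$ satisfies \textup{(C)} and \textup{(E)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{p:regmono} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear. Assume (ii). Then (C) holds by Proposition~\ref{p:necC}.

Suppose that (E) fails for $X$ and $x$, and put $B=X\setminus\{x\}$. Regard $B$ as a regular subobject of a regular injective object $I$. Lemma~\ref{l:layers}, with $P=Q=B$, $T$ a point and $T_0=\varnothing$, gives $p\in I$ such that $a(z,x)\leq a(z,p)$ and $a(x,z)\leq a(p,z)$ for all $z\in B$. Let $B$ be the equaliser of $f,g\colon I\to Y$. Then
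\[
k\leq\bigvee_{z\in B}a(x,z)a(z,x)\leq\bigvee_{z\in B}a(fp,fz)a(gz,gp)\leq a(fp,gp),
\]
and symmetrically. So $fp=gp$, that is, $p\in B$. Computing in $X$, we now get $k\leq\bigvee_{z\in B}a(x,z)a(z,p)\leq a(x,p)$, and similarly $k\leq a(p,x)$. Thus $x=p\in B$, a contradiction.
\end{proof}

\begin{lemma}\label{l:noneff}
If $\V$ has an idempotent $b\neq\bot$ with $k\nleq b$, then $\VCHop$ has an equivalence relation that is not effective.
\end{lemma}

\begin{proof}
Put $e=k\vee b$, so that $e^2=e$ and $eb=b=be$. Let $X$ be the point with structure $e$. Let $Y=\{0,1\}$ have structure $e$ on the diagonal and $b$ off it; it is separated since $k\nleq b$. The two morphisms $X\to Y$ are jointly surjective. On $\hom(X,Z)=\{z\mid e\leq a(z,z)\}$ they induce the relation $b\leq a(z,z')\wedge a(z',z)$, which is an equivalence relation. Their equaliser is empty, so effectiveness would make this relation total for every $Z$. This fails for the two-point object with structure $e$ on the diagonal and $\bot$ off it.
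\end{proof}

\begin{theorem}\label{t:main}
For every quantale $\V$, the category $\VCHop$ is a variety if and only if $\V$ satisfies \textup{(C)} and \textup{(R)}. In that case, the functor $\hom(-,\prod_{\lambda\in\Lambda_0}I_\lambda)$ is monadic for every point-separating $\Lambda_0\subseteq\Lambda$.
\end{theorem}

\begin{proof}
Sufficiency and the last claim are Theorem~\ref{t:suff}. Let $\VCHop$ be a variety. Then (C) and (E) hold by Theorem~\ref{t:quasi}, and every idempotent other than $\bot$ lies above $k$ by Lemma~\ref{l:noneff}.

Let $u=uvu\neq\bot$. Replacing $v$ by $vuv$, we may assume that $v=vuv$. The idempotents $uv$ and $vu$ differ from $\bot$, so they lie above $k$. Hence
\[
a(x,x)=uv,\qquad a(x,z)=u,\qquad a(z,x)=v,\qquad a(z,z)=vu
\]
defines a $\V$-category $\{x,z\}$ with $k\leq a(x,z)a(z,x)$. By (E), it is not separated. So $k\leq u$.
\end{proof}

\section{Examples}

For the quantales that occur most often, the conditions take a simpler form.

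\begin{proposition}\label{p:simple}
\begin{enumerate}
\item If $\V$ is completely distributive, then \textup{(C)} holds if and only if the multiplication preserves codirected meets in each variable.
\item If $\V$ is integral, then \textup{(R)} holds if and only if $\bot$ and $k$ are the only idempotents, and \textup{(E)} holds if and only if $k=u\vee v$ implies $k\in\{u,v\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Necessity is Lemma~\ref{l:usc}(1). Conversely, $\V^{\op}$ is continuous, and $\limsup$ agrees with its order dual $\liminf$ along ultrafilters. Preservation of codirected meets gives $\limsup u_iv_i\leq(\limsup u_i)(\limsup v_i)$. Preservation of joins gives the opposite inequality for $\liminf$. So the multiplication preserves ultrafilter limits.

(2) Every idempotent $u$ satisfies $u=uuu$. Conversely, if $u=uvu\neq\bot$, then $uv$ is an idempotent other than $\bot$, and $uv\leq u$. This proves the first claim. If (E) holds, then $k$ is join-irreducible by Lemma~\ref{l:ideals} with $e=k$, whose proof does not use (C). If $k$ is join-irreducible and $k=\bigvee_{z\neq x}a(x,z)a(z,x)$ in a finite $\V$-category, then some term equals $k$. This forces $a(x,z)=a(z,x)=k$, so the $\V$-category is not separated.
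\end{proof}

\begin{example}[Triangular norms]
Let $\V=[0,1]$ with a left continuous t-norm. The dual of $\VCH$ is a quasivariety if and only if the t-norm is continuous. It is a variety if and only if the t-norm is continuous and \emph{Archimedean}, that is, has no idempotents other than $0$ and $1$. Up to isomorphism, this leaves the product and the \L{}ukasiewicz t-norm \cite{MS57}, which give metrics and metrics bounded by $1$. For the minimum t-norm, which gives ultrametrics, the dual is a quasivariety but not a variety. For the nilpotent minimum it is not a quasivariety.
\end{example}

\begin{example}[Probabilistic metrics]\label{ex:prob}
Let $*$ be a continuous t-norm. Let $\mathcal D$ be the completely distributive lattice of maps $f\colon[0,\infty]\to[0,1]$ with $f(t)=\sup_{s<t}f(s)$, with multiplication $(fg)(t)=\sup_{r+s\leq t}f(r)*g(s)$ (see \cite{HR18}). This quantale is commutative and integral, and its unit, which equals $1$ on $]0,\infty]$, is join-irreducible. Meets are given by $(\bigwedge_i f_i)(t)=\sup_{s<t}\inf_if_i(s)$.

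Let $(f_i)$ be a decreasing net with meet $f$, let $t<\infty$ and $\eps>0$. Let $E$ be the finite set of pairs $(r,s)$ of nonnegative integer multiples of $\eps$ with $r+s\leq t+2\eps$. Then
\[
\inf_i(f_ig)(t)\leq\inf_i\max_{(r,s)\in E}f_i(r)*g(s)\leq\max_{(r,s)\in E}f(r+\eps)*g(s)\leq(fg)(t+3\eps).
\]
Hence $\bigwedge_if_ig=fg$. So (C) and (E) hold, and the dual is always a quasivariety.

An idempotent $c\in{]0,1[}$ of $*$ gives an idempotent of $\mathcal D$, equal to $c$ on $]0,\infty]$. Now let $*$ be Archimedean and let $f\neq k$ be idempotent. Choose $0<\eps<\infty$ with $f(\eps)<1$. If $r_1+\dots+r_n\leq t<\infty$, then at most $\lceil t/\eps\rceil$ of the $r_i$ exceed $\eps$. So $f(t)=f^n(t)$ is bounded by the $(n-\lceil t/\eps\rceil)$-th $*$-power of $f(\eps)$, which tends to $0$. Thus $f=\bot$. We conclude that the dual is a variety if and only if $*$ is Archimedean.
\end{example}

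\begin{example}[Languages]\label{ex:lang}
Let $\V$ be the powerset of the free monoid on a nonempty set $\Sigma$, with concatenation. It is not integral, and it is not commutative if $|\Sigma|>1$. Since a word has finitely many factorisations, concatenation preserves codirected intersections. If $L=LML\neq\varnothing$, then comparing shortest words shows that $L$ contains the empty word. So the dual is a variety.
\end{example}

\begin{example}[The conditions cannot be relaxed]
The powerset of the group $\mathbb Z/2$ satisfies (C), and its nonempty idempotents lie above the unit $\{0\}$. However, $u=\{1\}$ violates (R). So (R) cannot be restricted to idempotents.

The quantale of ideals of $\mathbb Q[x,y]/(x,y)^3$ is integral and has no idempotents other than $\bot$ and $k$. It has finite length, so $\V^{\op}$ is continuous and the multiplication is separately continuous. Along a free ultrafilter on the positive integers, the ideals $(x+ny)$ and $(x-ny)$ converge to $(x,y)$, whereas their products converge to $(x^2,y^2)\neq(x,y)^2$. So the dual is not a quasivariety, and joint continuity in (C) cannot be replaced by separate continuity.
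\end{example}

For a commutative completely distributive $\V$, the lattice $\V$ is itself an object, with structure $a(u,v)=u\backslash v$. An object $X$ is \emph{Priestley} \cite{HN23} if it embeds into a power of the dual of this object, whose structure is $(u,v)\mapsto v\backslash u$.

\begin{proposition}
Let $\V$ be commutative and completely distributive, and assume \textup{(C)}. Suppose that there is a continuous monotone map $\gamma\colon[0,1]\to\V$ with $\gamma(0)=\bot$ and $\gamma(1)=k$. Then every object is Priestley. This applies to $[0,1]$ and to $\mathcal D$, for every continuous t-norm.
\end{proposition}

\begin{proof}
Reversing the structure of $X$, it suffices to show that $X$ embeds into a power of $\V$. Let $x,y\in X$, $\lambda\in\Lambda$ and $t>\lambda(a(x,y))$. We construct a morphism $f\colon X\to\V$ with $\lambda(f(x)\backslash f(y))\leq t$.

As in Theorem~\ref{t:inj}, putting $(z,m)\sqsubseteq(z',n)$ whenever $n\leq m\,a(z,z')$ defines a closed preorder on $X\times\V$. If $\lambda(n)\geq t$, then $(x,k)\not\sqsubseteq(y,n)$. So Theorem~\ref{t:nachbin} gives a continuous monotone $h\colon X\times\V\to[0,1]$ with $h(x,k)=1$ and with $h(y,n)=0$ whenever $\lambda(n)\geq t$. Put
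\[
f(z)=\bigvee_{m\in\V}\gamma(h(z,m))\,m.
\]
For each $\mu\in\Lambda$, the map $\mu f$ is the maximum of a continuous function over a compact parameter. So $f$ is continuous. From $(z,m)\sqsubseteq(z',m\,a(z,z'))$ we get $f(z)a(z,z')\leq f(z')$, so $f$ is a morphism. Finally, $k\leq f(x)$ gives $f(x)\backslash f(y)\leq f(y)$, and $\lambda(f(y))\leq t$ by the choice of $h$.

For $[0,1]$, take $\gamma$ to be the identity. For $\mathcal D$, let $\gamma(c)$ be equal to $c$ on $]0,\infty]$.
\end{proof}

\section{About the rank of the variety}

For metrics, countable arities suffice and finite ones do not \cite[Sec.~4]{AH26}. In general, the optimal bound is determined by the weight of the Lawson topology of $\V$.

\begin{theorem}\label{t:rank}
Let $\V$ satisfy \textup{(C)} and \textup{(R)}, and let $\kappa$ be an infinite cardinal. Then $\VCHop$ is equivalent to a single-sorted variety with operations of arity at most $\kappa$ if and only if $\V$ has weight at most $\kappa$.
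\end{theorem}

\begin{proof}
Let $\V$ have weight at most $\kappa$. The open sets $\{(u,v)\mid\lambda(u)\neq\lambda(v)\}$ cover the complement of the diagonal of $\V\times\V$, so we can choose $\Lambda_0$ with $|\Lambda_0|\leq\kappa$. The $J$-ary operations of the variety in Theorem~\ref{t:main} are the morphisms $f\colon G^J\to G$. A continuous map from a product of compact Hausdorff spaces to the compact metrisable space $I_\lambda$ depends on countably many coordinates. Hence $f$ depends only on the coordinates in some $J_0\subseteq J$ with $|J_0|\leq\kappa$. The projection $G^J\to G^{J_0}$ has a section in $\VCH$, which fills the other coordinates with the zero functions; it is a morphism since $a(0,0)=\top$. So $f$ factors through an operation of arity $J_0$.

Conversely, suppose that there is such a variety, and let the object $H$ correspond to its free algebra on one generator. Then $H$ is a regular injective regular cogenerator, and $\hom(-,H)$ sends $\kappa^+$-codirected limits to colimits. By Corollary~\ref{c:cogen} and Proposition~\ref{p:regmono}, $H$ is a retract of a product $\prod_{j\in J}I_{\lambda_j}$. This product is the $\kappa^+$-codirected limit of its subproducts with at most $\kappa$ factors, so the retraction factors through one of them, say $P=\prod_{j\in J_0}I_{\lambda_j}$. Thus $H$ embeds into $P$, and every object embeds into a power of $P$.

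Suppose that $F\cdot u=F\cdot v$ for all $j\in J_0$ and $F\in I_{\lambda_j}$. By \eqref{e:action}, the conditions $u\leq a(x,y)$ and $v\leq a(x,y)$ are then equivalent in $P$, and hence in every object. Every element of $\V$ occurs as $a(x,y)$ in a two-point object, so $u=v$. Therefore the functions $u\mapsto F(um)$, with $j\in J_0$, $F\in I_{\lambda_j}$ and $m\in\V$, separate the points of $\V$. For fixed $j$, they form a continuous image of the compact space $I_{\lambda_j}\times\V$ in the metric space $C(\V)$, and hence a separable set. So at most $\kappa$ continuous functions separate the points of the compact space $\V$, and its weight is at most $\kappa$.
\end{proof}

Countable arities therefore suffice for $[0,1]$ and $\mathcal D$ with a continuous Archimedean t-norm. The quantale of Example~\ref{ex:lang} has weight $\max\{\aleph_0,|\Sigma|\}$, so every infinite cardinal occurs as the optimal bound. Finite arities never suffice, by the argument of \cite[Prop.~4.5]{AH26}.

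\begin{proposition}
For every quantale $\V$, no faithful functor $\VCHop\to\Set$ preserves directed colimits. In particular, $\VCHop$ is not a finitary variety.
\end{proposition}

\begin{proof}
Giving a compact Hausdorff space the structure $k$ on the diagonal and $\bot$ off it defines a faithful functor $\CH\to\VCH$ that preserves codirected limits. By \cite{LRV23} (see also \cite{Abb26}), no faithful functor $\CH^{\op}\to\Set$ preserves directed colimits.
\end{proof}

\section{The symmetric case}

Let $\V$ be commutative, and let $\mathsf S$ be the full subcategory of $\VCH$ of the objects with $a(x,y)=a(y,x)$ for all $x,y$. It is closed under limits. It is also coreflective: the coreflection $X_s$ of $X$ carries the structure $a(x,y)\wedge a(y,x)$.

Assume (C). By Corollary~\ref{c:cogen}, $G_s$ is injective with respect to embeddings in $\mathsf S$, and every object of $\mathsf S$ embeds into a power of $G_s$. As in that corollary, it follows that $\mathsf S$ is cocomplete and that its embeddings are stable under pushouts. For symmetric objects, the maps $b$ in the proofs of Proposition~\ref{p:regmono} and Theorem~\ref{t:suff} are symmetric. Hence so are the objects that Lemma~\ref{l:ladder} builds from them, and both proofs apply to $\mathsf S$. The same holds for the first paragraph of the proof of Theorem~\ref{t:rank}. Finally, the objects used in Lemma~\ref{l:noneff} are symmetric. Together with Proposition~\ref{p:simple}(2), this gives the following extension of \cite[Cor.~5.1]{AH26}, in which the converse is asserted only for integral quantales satisfying (C).

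\begin{corollary}
Let $\V$ be commutative and satisfy \textup{(C)}. If \textup{(R)} holds, then $\mathsf S^{\op}$ is a single-sorted variety whose operations have arity at most $\kappa$, where $\kappa$ is the maximum of $\aleph_0$ and the weight of $\V$. If $\V$ is integral, then $\mathsf S^{\op}$ is a variety only if \textup{(R)} holds.
\end{corollary}

\end{document}
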